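\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\HH}{\mathfrak H}
\newcommand{\one}{\mathbf 1}
\newcommand{\var}[1]{#1\text{-}\mathrm{var}}
\newcommand{\hol}[1]{#1\text{-}\mathrm{H\ddot ol}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumptionalt}{Assumption}
\newenvironment{assumptionp}[1]{\renewcommand\theassumptionalt{#1}\assumptionalt}{\endassumptionalt}
\numberwithin{equation}{section}

\begin{document}
\title[BSDEs with unbounded Young drivers]{A short proof of well-posedness for BSDEs with unbounded nonlinear Young drivers}
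\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Song, Zhang and Zhang proved that a backward stochastic differential equation (BSDE) containing the term $\int_t^T g(Y_r)\eta(dr,X_r)$, with $\eta$ unbounded in space, has a solution, and that this solution is the limit of the solutions of localized equations. We give a short proof of their theorem, in every dimension and from classical results only. It rests on a single stability estimate, obtained by a stopping time argument of Carleson type. Neither the theory for bounded drivers nor a linearized equation is needed. The proof works under weaker assumptions, gives a Gaussian rate for the localization, and yields uniqueness without Markovian structure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $T>0$ and a Brownian motion $W$ in $\R^d$, with augmented filtration $(\cF_t)_{t\in[0,T]}$. This paper concerns the BSDE
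\begin{equation}\label{e:BSDE}
Y_t=\xi+\int_t^T f(r,X_r,Y_r,Z_r)\,dr+\sum_{i=1}^M\int_t^T g_i(Y_r)\,\eta_i(dr,X_r)-\int_t^T Z_r\,dW_r,\quad t\in[0,T],
\end{equation}
for a pair $(Y,Z)$ with values in $\R^N\times\R^{N\times d}$. Here $X$ is a diffusion, and $\eta(t,x)$ is H\"older continuous in $t$ and may grow in $x$. The \emph{nonlinear Young integral} $\int y_r\,\eta(dr,X_r)$ is the limit of the sums $\sum_{[u,v]\in\pi}y_u(\eta(v,X_u)-\eta(u,X_u))$ as the mesh of the partition $\pi$ tends to zero (see \cite{HuLe,SZZ1}).

The main theorem of Song--Zhang--Zhang \cite[Theorem~1]{SZZ2} states that \eqref{e:BSDE} has a solution with moments of all orders, and that the solutions of the equations stopped when $X$ leaves the ball of radius $n$ converge to it. Our aim is a simpler proof of this theorem. The full statement is Theorem~\ref{thm:main} below.

\subsection{Motivations and difficulties}

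Diehl--Friz \cite{DF} constructed BSDEs with rough drivers by smoothing the driver. In the Young regime, Diehl--Zhang \cite{DZ} gave a direct fixed point argument, in norms given by essential suprema of conditional moments of the $p$-variation. This was extended to bounded space-time drivers in \cite{SZZ1}, to discontinuous drivers by Becherer--Sun \cite{BS}, and to rough paths by Friz--Song--Zhang--Zhang \cite{FSZZ}. Such norms are finite only for bounded $Y$.

The reason for using them is the following. If $\Delta=\tilde Y-Y$ is the difference of two solutions, the usual bound for the variation of $g(\tilde Y)-g(Y)$ contains the product $\|Y\|_{\var p}\|\Delta\|_\infty$. H\"older's inequality bounds this product in $L^q$ only by a higher moment of $\Delta$, so the estimate does not close. Essential suprema avoid this loss. They cannot, however, measure a localization error, which is small only because it is supported on an unlikely event.

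The proof in \cite{SZZ2}, the only one known to us, gets around this by linearization. It takes from \cite{SZZ1} the well-posedness, stability and regularity theory for bounded drivers, and represents $\Delta$ through the flow of a linear equation. The moments of this flow are estimated by auxiliary linear BSDEs. For systems this requires iterated tensor squares of the flow and a further approximation of $\eta$ \cite[Appendix~C]{SZZ2}. A separate argument \cite[Proposition~2.1]{SZZ2} then upgrades uniform convergence of $Y$ to convergence of $(Y,Z)$.

We show that the direct estimate does close in $L^q$. For $\kappa=p/(1-\varepsilon)$, the $\kappa$-variation of $g(\tilde Y)-g(Y)$ is governed by the sums
\[
\sum_{[u,v]\in\pi}|\Delta_u|^\kappa\,|Y_v-Y_u|^p,
\]
in which $\Delta$ is evaluated at the \emph{left} endpoints. By stopping when $|\Delta|$ first reaches a given level, we bound them in mean by $\E\|\Delta\|_\infty^\kappa$ times a conditional moment of $\|Y\|_{\var p}$, with no loss of integrability (Lemma~\ref{lem:carleson}). This gives a stability estimate for $(Y,Z)$ in the full norm. Existence, uniqueness and convergence of the localized solutions are three applications of that estimate.

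Several ingredients are borrowed. The use of conditional $p$-variation estimates is from \cite{DZ}, and the construction by smoothing the driver goes back to \cite{DF}. Three ideas are from \cite{SZZ1,SZZ2}: viewing the nonlinear integral as a Young integral against $\int\eta(dr,X_r)$, using the boundedness of $g$ to gain the exponent $1-\varepsilon$, and playing an exponentially large stability constant against a smaller tail probability. The last device is also familiar from Bahlali's work on locally Lipschitz BSDEs \cite{Bahlali}. Lemma~\ref{lem:carleson} adapts the classical proof of the Carleson embedding for martingales. It is a $p$-variation analogue of the bound for stochastic integrals against BMO martingales which Delbaen--Tang \cite{DT} applied to BSDEs with unbounded coefficients (see also \cite{BB}). What we add is the observation that this embedding can replace both the bounded theory and the linearization.

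\subsection{A summary of results}

Theorem~\ref{thm:main} contains \cite[Theorem~1]{SZZ2}. The same proof gives two improvements.

$(i)$ The restriction $\lambda+\beta<2\varepsilon\tau/(1+\varepsilon)$ on the growth of $\eta$ is relaxed to $\lambda+\beta<2\varepsilon\tau$. Of the three conditions on the terminal value in \cite{SZZ2}, only the growth bound is kept. The localization error is at most $Ce^{-n^2/C}$ in the full norm.

$(ii)$ The solution is unique among all solutions with a moment of some order $q>1$. The uniqueness result \cite[Theorem~2]{SZZ2} assumes a Markovian equation, a condition on regular boundary points and a pointwise bound on the solutions. We recover it in Corollary~\ref{cor:markov}.

Section~\ref{sec:general} solves BSDEs driven by a random H\"older path, and Section~\ref{sec:app} applies this to \eqref{e:BSDE}. Apart from basic stochastic calculus, we use only the five classical facts (F1)--(F5) stated in Appendix~\ref{app}. No result of \cite{SZZ1,SZZ2} is used.

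\subsection{Notations}

\begin{itemize}
\item {\it Constants:} We write $a\lesssim b$ for $a\le Cb$. The positive constants $C,c$ may change from line to line. They depend only on $T$, the dimensions, the moment order $q$, and the constants in the assumptions in force.

\item {\it Moments:} $\|\zeta\|_q$ is the norm of $L^q(\Omega)$. Stopping times take values in $[0,T]$. For a stopping time $S$ we put $\E_S:=\E[\,\cdot\,|\cF_S]$ and $\|\zeta\|_{q|S}:=(\E_S|\zeta|^q)^{1/q}$. Martingales are taken in their continuous versions.

\item {\it Paths:} We put $y_{u,v}:=y_v-y_u$ and $\|y\|_{\infty;[s,t]}:=\sup_{[s,t]}|y|$, and
\[
\|y\|_{\var p;[s,t]}^p:=\sup_\pi\sum_{[u,v]\in\pi}|y_{u,v}|^p,\qquad
\|y\|_{\hol\tau;[s,t]}:=\sup_{s\le u<v\le t}\frac{|y_{u,v}|}{(v-u)^\tau},
\]
where $\pi$ runs over the partitions of $[s,t]$. The interval is omitted if it is $[0,T]$.

\item {\it Spaces of solutions:} Let
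\[
\cN_{s,t}(y,z):=|y_t|+\|y\|_{\var p;[s,t]}+\Big(\int_s^t|z_r|^2dr\Big)^{1/2}.
\]
Then $\|y\|_{\infty;[s,t]}\le\cN_{s,t}$, and $\cN_{s,t}\le\cN_{s,u}+\cN_{u,t}$ for $s\le u\le t$. The Banach space $\HH_{p,q}$ consists of the pairs $(Y,Z)$, with $Y$ continuous and adapted and $Z$ progressively measurable, such that
\[
\|(Y,Z)\|_{\HH_{p,q}}:=\|\cN_{0,T}(Y,Z)\|_q<\infty .
\]
This is the space $\HH_{p,q}(0,T)$ of \cite{SZZ2}, with an equivalent norm. We put $\HH_p:=\bigcap_{q>1}\HH_{p,q}$. The subspace $\mathfrak B_{p,q}\subset\HH_{p,q}$ consists of the pairs for which $\|\cN_{t,T}(Y,Z)\|_{q|t}$ is bounded by a constant independent of $t$.
\end{itemize}

\section{BSDEs with random H\"older drivers}\label{sec:general}

The subject of this section is the equation
\begin{equation}\label{e:general}
Y_t=\xi+\int_t^TF(r,Y_r,Z_r)\,dr+\int_t^Tg(Y_r)\,dA_r-\int_t^TZ_r\,dW_r,\quad t\in[0,T],
\end{equation}
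in which the integral against $A$ is a pathwise Young integral. The next assumption is in force for the rest of the paper.

\begin{assumptionp}{(P)}\label{P}
The parameters $p>2$, $\tau\in(1/2,1]$ and $\varepsilon\in(0,1)$ satisfy
\[
\tau+\frac1\kappa>1,\qquad\text{where }\ \kappa:=\frac p{1-\varepsilon}.
\]
The function $g=(g_1,\dots,g_M)$ lies in $C^2(\R^N;\R^{N\times M})$, and $g,\nabla g,\nabla^2g$ are bounded by $C_1$.
\end{assumptionp}

By \emph{data} we mean a triple $(\xi,F,A)$ such that $\xi$ is $\cF_T$-measurable, $F$ is progressively measurable and Lipschitz in $(y,z)$ with a fixed constant $C_{\mathrm{Lip}}$, and $A$ is an adapted $\R^M$-valued process with $\tau$-H\"older paths. The \emph{size} of the data on $[t,T]$ is the random variable
\[
\Lambda_t:=1+|\xi|+\int_t^T|F(r,0,0)|\,dr+\|A\|_{\hol\tau;[t,T]}^{1/\varepsilon}.
\]

\begin{assumptionp}{(D)}\label{D}
$\Lambda_0\le H$, where $H$ is a given $\cF_T$-measurable random variable such that $\E\exp(H^\alpha)<\infty$ for some $\alpha>1/\tau$.
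\end{assumptionp}

We need two pathwise bounds. Being bounded and Lipschitz, $g$ and $\nabla g$ are globally $(1-\varepsilon)$-H\"older. As $\kappa(1-\varepsilon)=p$, every path $y$ satisfies
\begin{equation}\label{e:g}
\|g(y)\|_{\infty;[s,t]}+\|g(y)\|_{\var\kappa;[s,t]}\lesssim1+\|y\|_{\var p;[s,t]}^{1-\varepsilon}.
\end{equation}
For a second path $\Delta$ and $D:=g(y+\Delta)-g(y)$, we have
\[
D_{u,v}=g(y_v+\Delta_v)-g(y_v+\Delta_u)+\int_0^1\big[\nabla g(y_v+\theta\Delta_u)-\nabla g(y_u+\theta\Delta_u)\big]\Delta_u\,d\theta .
\]
Therefore
\begin{equation}\label{e:D}
|D_u|\lesssim|\Delta_u|,\qquad|D_{u,v}|^\kappa\lesssim|\Delta_{u,v}|^\kappa+|\Delta_u|^\kappa|y_{u,v}|^p .
\end{equation}

\subsection{The stability}

The first lemma is the standard estimate for Lipschitz BSDEs, written in $p$-variation.

\begin{lemma}\label{lem:standard}
Let $q>1$, and let $(Y,Z)\in\HH_{p,q}$ satisfy $dY_r=-\phi_r\,dr-dV_r+Z_r\,dW_r$. Here $V$ is continuous and adapted, and $|\phi_r|\le\psi_r+C_{\mathrm{Lip}}(|Y_r|+|Z_r|)$ with $\psi\ge0$. Then, for stopping times $S\le S'$,
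\[
\|\cN_{S,S'}(Y,Z)\|_{q|S}\lesssim\Big\||Y_{S'}|+\int_S^{S'}\psi_r\,dr+\|V\|_{\var p;[S,S']}\Big\|_{q|S}.
\]
\end{lemma}

\begin{proof}
Take stopping times $S\le S_1\le S_2\le S'$ with $S_2-S_1\le\vartheta$, for a constant $\vartheta>0$. Put $\zeta:=Y_{S_2}+\int_{S_1}^{S_2}\phi_r\,dr+V_{S_1,S_2}$. The equation gives $\int_{S_1}^{S_2}Z\,dW=\zeta-Y_{S_1}$, and hence $Y_{S_1}=\E_{S_1}\zeta$. By \eqref{e:BDG}, both $\|\int Z\,dW\|_{\var p;[S_1,S_2]}$ and $(\int_{S_1}^{S_2}|Z_r|^2dr)^{1/2}$ are bounded in $\|\cdot\|_{q|S}$ by $C\|\zeta\|_{q|S}$. Using the equation again,
\[
\|\cN_{S_1,S_2}\|_{q|S}\le C\Big\||Y_{S_2}|+\int_{S_1}^{S_2}\psi_r\,dr+\|V\|_{\var p;[S_1,S_2]}\Big\|_{q|S}+C(\vartheta+\sqrt\vartheta)\|\cN_{S_1,S_2}\|_{q|S}.
\]
The last term is a.s. finite, and we fix $\vartheta$ small enough to absorb it. Now cut $[S,S']$ at the stopping times $(S+j\vartheta)\wedge S'$, $0\le j\le\lceil T/\vartheta\rceil$. Since $|Y_{S_1}|\le\cN_{S_1,S_2}$, backward induction bounds each piece as claimed. Adding the pieces finishes the proof.
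\end{proof}

\begin{lemma}\label{lem:apriori}
Let $q>1$, and let $(Y,Z)\in\HH_{p,q}$ solve \eqref{e:general} for some data. Then, for every stopping time $S$,
\[
\|\cN_{S,T}(Y,Z)\|_{q|S}\lesssim\|\Lambda_S\|_{q|S}.
\]
In particular, $|Y_t|\lesssim\|\Lambda_t\|_{q|t}$ and $\|(Y,Z)\|_{\HH_{p,q}}\lesssim\|\Lambda_0\|_q$.
\end{lemma}

\begin{proof}
By \eqref{e:Young} and \eqref{e:g}, for every $\rho>0$,
\begin{equation}\label{e:sublinear}
\Big\|\int g(Y)\,dA\Big\|_{\var p;[S,T]}\le C\Lambda_S^\varepsilon\big(1+\|Y\|_{\var p;[S,T]}^{1-\varepsilon}\big)\le\rho\|Y\|_{\var p;[S,T]}+C_\rho\Lambda_S .
\end{equation}
Apply Lemma~\ref{lem:standard} with $V=\int g(Y)\,dA$ and $\psi_r=|F(r,0,0)|$. For small $\rho$, the term $\rho\|Y\|_{\var p;[S,T]}$ is absorbed by the left-hand side.
\end{proof}

Under \ref{D}, define
\[
G:=\sup_{t\le T}\|H\|_{p|t}.
\]
Then $G\ge H$, and $G\ge\|H\|_{p|S}$ for every stopping time $S$. For $\ell\ge1$, Doob's weak inequality gives
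\begin{equation}\label{e:tail}
\PP(G>\ell)\le\PP\Big(\sup_t\E_t\big[H^p\one_{\{H>\ell/2\}}\big]>\tfrac12\ell^p\Big)\le2\,\E\big[H^p\one_{\{H>\ell/2\}}\big]\lesssim e^{-c\ell^\alpha}.
\end{equation}
The next lemma is the key step.

\begin{lemma}\label{lem:carleson}
Assume \ref{D}, and let $(Y,Z)\in\HH_p$ solve \eqref{e:general}. For every continuous adapted process $\Delta$, every $\ell\ge1$ and every $[s,t]\subset[0,T]$,
\[
\E\Big[\one_{\{G\le\ell\}}\sup_\pi\sum_{[u,v]\in\pi}|\Delta_u|^\kappa|Y_{u,v}|^p\Big]\lesssim\ell^p\,\E\|\Delta\|_{\infty;[s,t]}^\kappa,
\]
where $\pi$ runs over the partitions of $[s,t]$.
\end{lemma}

\begin{proof}
For $\rho>0$ let $S_\rho:=t\wedge\inf\{u\ge s:|\Delta_u|^\kappa\ge\rho\}$, and let
\[
B_\rho:=\{\|\Delta\|_{\infty;[s,t]}^\kappa\ge\rho\}=\{|\Delta_{S_\rho}|^\kappa\ge\rho\}\in\cF_{S_\rho}.
\]
If $u\in[s,t]$ and $|\Delta_u|^\kappa\ge\rho$, then $B_\rho$ occurs and $u\ge S_\rho$. So for every $\pi$,
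\[
\sum_{[u,v]\in\pi}|\Delta_u|^\kappa|Y_{u,v}|^p=\int_0^\infty\sum_{[u,v]\in\pi}\one_{\{|\Delta_u|^\kappa\ge\rho\}}|Y_{u,v}|^p\,d\rho\le\int_0^\infty\one_{B_\rho}\|Y\|_{\var p;[S_\rho,T]}^p\,d\rho .
\]
The right-hand side does not depend on $\pi$. The event $\{G\le\ell\}$ is contained in $\{\|H\|_{p|S_\rho}\le\ell\}$, which belongs to $\cF_{S_\rho}$. Conditioning on $\cF_{S_\rho}$ and using Lemma~\ref{lem:apriori} with $q=p$, we get
\[
\E\big[\one_{\{G\le\ell\}}\one_{B_\rho}\|Y\|_{\var p;[S_\rho,T]}^p\big]\lesssim\ell^p\,\PP(B_\rho).
\]
Finally, $\int_0^\infty\PP(B_\rho)\,d\rho=\E\|\Delta\|_{\infty;[s,t]}^\kappa$.
\end{proof}

\begin{proposition}\label{prop:stability}
Let $(\xi,F,A)$ and $(\tilde\xi,\tilde F,\tilde A)$ satisfy \ref{D} with the same $H$, and let $(Y,Z),(\tilde Y,\tilde Z)\in\HH_p$ be corresponding solutions of \eqref{e:general}. Put
\[
R_t:=\int_0^t(\tilde F-F)(r,\tilde Y_r,\tilde Z_r)\,dr+\int_0^tg(\tilde Y_r)\,d(\tilde A-A)_r,\qquad
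\delta:=\big\||\tilde\xi-\xi|+\|R\|_{\var p}\big\|_\kappa .
\]
Then, for every $q>1$,
\[
\|(\tilde Y,\tilde Z)-(Y,Z)\|_{\HH_{p,q}}\lesssim\delta^{1/(2q)}.
\]
\end{proposition}

\begin{proof}
Let $\Delta:=\tilde Y-Y$, $D:=g(\tilde Y)-g(Y)$ and $V:=\int D\,dA$. Then
\[
d\Delta_r=-\big(F(r,\tilde Y_r,\tilde Z_r)-F(r,Y_r,Z_r)\big)dr-d(V+R)_r+(\tilde Z_r-Z_r)\,dW_r .
\]
Write $\cN_{s,t}:=\cN_{s,t}(\Delta,\tilde Z-Z)$ and $\Phi(s,t):=\|\cN_{s,t}\|_\kappa$. By Lemma~\ref{lem:apriori} and \eqref{e:sublinear}, each moment of $\cN_{0,T}$ and of $\|V\|_{\var p}$ is bounded by a constant.

\textbf{Step 1.} Fix $\ell\ge1$ and $[s,t]\subset[0,T]$. Since $\kappa>p$ and $p/\kappa=1-\varepsilon$, \eqref{e:D} and Lemma~\ref{lem:carleson} give
\[
\big\|\one_{\{G\le\ell\}}\big(\|D\|_{\infty;[s,t]}+\|D\|_{\var\kappa;[s,t]}\big)\big\|_\kappa\lesssim\ell^{1-\varepsilon}\,\Phi(s,t).
\]
On $\{G\le\ell\}$ we have $\|A\|_{\hol\tau}\le\ell^\varepsilon$, and we estimate $V$ by \eqref{e:Young}. On $\{G>\ell\}$ we use the Cauchy--Schwarz inequality and \eqref{e:tail}. Together these give
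\[
\big\|\|V\|_{\var p;[s,t]}\big\|_\kappa\lesssim\ell\,(t-s)^\tau\,\Phi(s,t)+e^{-c\ell^\alpha}.
\]
From now on $c$ is fixed. By Lemma~\ref{lem:standard} with $\psi=0$, there is $C_0\ge1$, independent of $\ell,s,t$, such that
\begin{equation}\label{e:local}
\Phi(s,t)\le C_0\big(\|\Delta_t\|_\kappa+\delta+e^{-c\ell^\alpha}\big)+C_0\,\ell\,(t-s)^\tau\,\Phi(s,t).
\end{equation}

\textbf{Step 2.} Let $m:=\lceil T(2C_0\ell)^{1/\tau}\rceil$ and $t_j:=jT/m$. Put $\Phi_j:=\Phi(t_j,t_{j+1})$ for $j<m$, and $\Phi_m:=\delta$. Then $\|\Delta_{t_{j+1}}\|_\kappa\le\Phi_{j+1}$, so \eqref{e:local} yields $\Phi_j\le2C_0(\Phi_{j+1}+\delta+e^{-c\ell^\alpha})$. Iterating, and then using $\alpha>1/\tau$, we obtain
\[
\Phi(0,T)\le\sum_{j<m}\Phi_j\le e^{C\ell^{1/\tau}}\big(\delta+e^{-c\ell^\alpha}\big)\lesssim\delta\,e^{c\ell^\alpha/2}+e^{-c\ell^\alpha/2}.
\]
It follows that $\Phi(0,T)\lesssim\delta^{1/2}$. Indeed, if $\delta=0$, let $\ell\to\infty$. If $0<\delta\le e^{-c}$, choose $\ell$ with $e^{-c\ell^\alpha}=\delta$. If $\delta>e^{-c}$, use $\Phi(0,T)\lesssim1$. Finally, as $\kappa>2$,
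\[
\E\,\cN_{0,T}^q\le\|\cN_{0,T}\|_2\,\|\cN_{0,T}^{q-1}\|_2\lesssim\delta^{1/2}.\qedhere
\]
\end{proof}

\subsection{The existence}

\begin{theorem}\label{thm:existence}
Under \ref{D}, Equation~\eqref{e:general} has a solution in $\HH_p$.
\end{theorem}

\begin{proof}
Let $\Pi_m$ be the projection onto the closed ball of radius $m$ in $\R^M$, and put
\[
A^m_t:=m\int_0^{1/m}\Pi_m\big(A_{(t-u)\vee0}\big)\,du .
\]
This process is adapted and $C^1$, with $|\dot A^m|\le2m^2$ and $\|A^m\|_{\hol\tau}\le\|A\|_{\hol\tau}$. So $(\xi,F,A^m)$ satisfies \ref{D} with the same $H$. For these data, \eqref{e:general} is a classical BSDE with the Lipschitz generator $F(r,y,z)+g(y)\dot A^m_r$. By (F5) and \eqref{e:BDG} it has a solution $(Y^m,Z^m)\in\HH_p$. By Lemma~\ref{lem:apriori} these solutions are bounded in each $\HH_{p,q}$.

Fix $\gamma\in(1-1/\kappa,\tau)$ and let $e_m:=\|A^m-A\|_{\hol\gamma}$. The paths $A^m$ converge uniformly to $A$ and have $\tau$-H\"older seminorm at most $H$. Hence $e_m\to0$ a.s., and in every $L^q$ by dominated convergence. By \eqref{e:Young} and \eqref{e:g},
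\begin{equation}\label{e:residual}
\Big\|\int g(Y^m)\,d(A^m-A^k)\Big\|_{\var p}\lesssim(e_m+e_k)\big(1+\|Y^m\|_{\var p}\big),
\end{equation}
which tends to $0$ in $L^\kappa$ as $m,k\to\infty$. By Proposition~\ref{prop:stability}, $(Y^m,Z^m)$ is a Cauchy sequence in every $\HH_{p,q}$. Let $(Y,Z)\in\HH_p$ be its limit.

It remains to pass to the limit in the equation. The Lebesgue and It\^o integrals converge in $L^2$. For the Young integral, write
\[
\int g(Y^m)\,dA^m-\int g(Y)\,dA=\int g(Y^m)\,d(A^m-A)+\int\big(g(Y^m)-g(Y)\big)\,dA .
\]
The first term tends to $0$ as in \eqref{e:residual}. By \eqref{e:Young} and \eqref{e:D}, the $p$-variation of the second is at most $CH(1+\|Y\|_{\var p})\,\cN_{0,T}(Y^m-Y,0)$, which tends to $0$ in probability.
\end{proof}

\subsection{The uniqueness}

\begin{theorem}\label{thm:uniqueness}
Under \ref{D}, Equation~\eqref{e:general} has at most one solution in $\bigcup_{q>1}\HH_{p,q}$.
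\end{theorem}

\begin{proof}
Proposition~\ref{prop:stability} with $\delta=0$ gives uniqueness in $\HH_p$. So it suffices to show that any solution $(Y,Z)\in\HH_{p,q}$ lies in $\HH_p$. By Lemma~\ref{lem:apriori} and continuity, $\|Y\|_\infty\lesssim\sup_t\|H\|_{q|t}$, which has all moments by Doob's inequality. Let
\[
S_k:=T\wedge\inf\Big\{t:\|Y\|_{\var p;[0,t]}+\int_0^t|Z_r|^2dr\ge k\Big\}.
\]
The pair $(Y_{\cdot\wedge S_k},Z\one_{[0,S_k]})$ lies in $\HH_p$. It solves \eqref{e:general} for the data $(Y_{S_k},F\one_{[0,S_k]},A_{\cdot\wedge S_k})$, whose size is at most $H+\|Y\|_\infty$. Lemma~\ref{lem:apriori} therefore bounds it in every $\HH_{p,q'}$, uniformly in $k$. Almost surely $S_k=T$ for large $k$, so Fatou's lemma gives $(Y,Z)\in\HH_p$.
\end{proof}

\section{Applications to unbounded nonlinear Young drivers}\label{sec:app}

We return to \eqref{e:BSDE}, under \ref{P} and the following conditions.

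\begin{assumptionp}{(A0)}\label{A0}
$X_t=x+\int_0^t\sigma(r,X_r)\,dW_r+\int_0^tb(r,X_r)\,dr$, where $x\in\R^d$ and $\sigma,b$ are measurable, Lipschitz in space, and bounded by $L$.
\end{assumptionp}

\begin{assumptionp}{(A1')}\label{A1}
The exponents $\lambda\in(0,1]$ and $\beta\ge0$ satisfy $\tau+\lambda/p>1$ and $\lambda+\beta<2\varepsilon\tau$. For $s\le t$ and $x,x'\in\R^d$, the increment $\eta_{s,t}(x):=\eta(t,x)-\eta(s,x)\in\R^M$ obeys
\begin{align*}
|\eta_{s,t}(x)|&\le C_\eta(t-s)^\tau(1+|x|^{\lambda+\beta}),\\
|\eta_{s,t}(x)-\eta_{s,t}(x')|&\le C_\eta(t-s)^\tau|x-x'|^\lambda(1+|x|^\beta+|x'|^\beta).
\end{align*}
The function $f$ is measurable and $C_{\mathrm{Lip}}$-Lipschitz in $(y,z)$, and
\[
|f(t,x,0,0)|\le C_1(1+|x|^a),\qquad\text{where }\ a:=\frac{\lambda+\beta}\varepsilon\vee1 .
\]
\end{assumptionp}

\begin{assumptionp}{(T')}\label{T}
$\xi=\Xi_T$ for a continuous adapted process $\Xi$ such that $|\Xi_t|\le C_1(1+\|X\|^a_{\infty;[0,t]})$ for all $t$.
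\end{assumptionp}

\begin{remark}
The hypotheses (A0), (A1) and (T) of \cite[Theorem~1]{SZZ2} imply \ref{P}, \ref{A0}, \ref{A1} and \ref{T}, with the same parameters and with $C_\eta$ equal to the seminorm $\|\eta\|_{\tau,\lambda;\beta}$ used there. They require in addition that $\lambda+\beta<2\varepsilon\tau/(1+\varepsilon)$, that $f$ is locally H\"older in $x$, and that $\Xi$ and $\E_\cdot[\xi]$ satisfy increment bounds on stochastic intervals. If $\tau+\lambda/2>1$ and $p,\varepsilon$ may be chosen freely, the admissible range grows from $\lambda+\beta<2\tau-1$ to $\lambda+\beta<2\tau(2\tau-1)$.
\end{remark}

\subsection{Well-posedness and localization error}

Put $Q_t:=1+|X_t|+\|X\|_{\var p;[t,T]}$, so that $\|X\|_{\infty;[t,T]}\le Q_t$.

\begin{lemma}\label{lem:driver}
Assume \ref{A0} and \ref{A1}.
\begin{itemize}
\item[(i)] $\E\exp(cQ_0^2)<\infty$ for some $c>0$, and $\|Q_t\|_{q|t}\lesssim1+|X_t|$ for every $q>1$.
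\item[(ii)] The process $A_t:=\int_0^t\eta(dr,X_r)$ is well defined and adapted, and $\|A\|_{\hol\tau;[t,T]}\lesssim Q_t^{\lambda+\beta}$. For every continuous $y$ of finite $p$-variation, $\int y_r\,\eta(dr,X_r)=\int y_r\,dA_r$.
\end{itemize}
The constants implied by $\lesssim$ do not depend on $x$.
\end{lemma}

\begin{proof}
(i) The drift of $X$ has total variation at most $LT$. By the Dambis--Dubins--Schwarz theorem, each coordinate of the martingale part is a time change of a Brownian motion run for time at most $L^2T$. Its $p$-variation is at most that of this Brownian motion on $[0,L^2T]$, so (F4) gives the first claim. The second follows from \eqref{e:BDG}.

(ii) Let $\Gamma_{u,v}:=\eta_{u,v}(X_u)$. For $t\le u\le r\le v$,
\[
|\Gamma_{u,v}-\Gamma_{u,r}-\Gamma_{r,v}|=|\eta_{r,v}(X_u)-\eta_{r,v}(X_r)|\lesssim Q_t^\beta(v-u)^\tau\|X\|^\lambda_{\var p;[u,v]}=Q_t^\beta\,w(u,v)^\theta,
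\]
where $\theta:=\tau+\lambda/p>1$ and $w$ is a control. By (F1) the Riemann sums defining $A$ converge, so $A$ is adapted, and $|A_{u,v}-\Gamma_{u,v}|\lesssim Q_t^\beta w(u,v)^\theta$. Both this error and $|\Gamma_{u,v}|$ are at most $CQ_t^{\lambda+\beta}(v-u)^\tau$, which is the H\"older bound. Moreover, $\sum_{[u,v]\in\pi}w(u,v)^\theta\to0$ with the mesh of $\pi$. So the sums $\sum y_u\Gamma_{u,v}$ and $\sum y_uA_{u,v}$ have the same limit.
\end{proof}

For $n\ge1$ let $T_n:=T\wedge\inf\{t>0:|X_t|>n\}$. The localized equation is
\begin{equation}\label{e:localized}
\begin{cases}
dY^n_t=-f(t,X_t,Y^n_t,Z^n_t)\,dt-\sum_{i=1}^Mg_i(Y^n_t)\,\eta_i(dt,X_t)+Z^n_t\,dW_t,\quad t\in[0,T_n],\\
Y^n_{T_n}=\Xi_{T_n}.
\end{cases}
\end{equation}
As in \cite{SZZ2}, solutions are extended by $Y^n_t=\Xi_{T_n}$ and $Z^n_t=0$ for $t>T_n$.

\begin{theorem}\label{thm:main}
Assume \ref{P}, \ref{A0}, \ref{A1} and \ref{T}. Then Equation~\eqref{e:BSDE} has a solution $(Y,Z)\in\bigcap_{q>1}\HH_{p,q}$, and Equation~\eqref{e:localized} has a solution $(Y^n,Z^n)\in\bigcap_{q>1}\mathfrak B_{p,q}$. Both are unique in $\bigcup_{q>1}\HH_{p,q}$. For every $q>1$ there is $C>0$ such that
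\[
\|(Y^n,Z^n)-(Y,Z)\|_{\HH_{p,q}}\le Ce^{-n^2/C}\quad\text{for all }n\ge1 .
\]
\end{theorem}

\begin{proof}
\textbf{Step 1.} Let $F(r,y,z):=f(r,X_r,y,z)$. By Lemma~\ref{lem:driver}(ii), \eqref{e:BSDE} is Equation~\eqref{e:general} with data $(\xi,F,A)$. Likewise, \eqref{e:localized} is Equation~\eqref{e:general} with the stopped data $(\Xi_{T_n},F\one_{[0,T_n]},A_{\cdot\wedge T_n})$. Indeed, a solution in $\HH_{p,q}$ for the stopped data satisfies $Y_{t\vee T_n}=\Xi_{T_n}-\int_{t\vee T_n}^TZ\,dW$. Conditioning on $\cF_{t\vee T_n}$ shows that it equals $(\Xi_{T_n},0)$ after $T_n$.

All these data have size at most $H:=CQ_0^a$, with $C$ independent of $n$. Since $a<2\tau$, we can choose $\alpha\in(1/\tau,2/a)$, and then \ref{D} holds by Lemma~\ref{lem:driver}(i). Theorems~\ref{thm:existence} and~\ref{thm:uniqueness} give existence in $\HH_p$ and uniqueness for both equations.

The size of the stopped data on $[t,T]$ is at most $C(n+|x|)^a+CQ_t^a\one_{\{t<T_n\}}$, and $|X_t|\le n$ on $\{t<T_n\}$. Hence $(Y^n,Z^n)\in\mathfrak B_{p,q}$ for every $q>1$, by Lemmas~\ref{lem:apriori} and~\ref{lem:driver}(i).

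\textbf{Step 2.} Apply Proposition~\ref{prop:stability} with $(\tilde Y,\tilde Z)=(Y^n,Z^n)$. In this case
\[
R_t=-\int_{T_n}^{t\vee T_n}F(r,\Xi_{T_n},0)\,dr-g(\Xi_{T_n})\,(A_{t\vee T_n}-A_{T_n}),
\]
so that
\[
|\Xi_{T_n}-\xi|+\|R\|_{\var p}\lesssim H\one_{\{T_n<T\}}\le H\one_{\{Q_0>n\}}.
\]
By Lemma~\ref{lem:driver}(i), $\delta\lesssim e^{-cn^2}$, and the proposition gives the stated bound.
\end{proof}

\subsection{The Markovian case}

For $(t,x)\in[0,T]\times\R^d$, let $X^{t,x}$ be the diffusion of \ref{A0} started from $x$ at time $t$.

\begin{corollary}\label{cor:markov}
Assume \ref{P}, \ref{A0} and \ref{A1}, and let $h:\R^d\to\R^N$ be Lipschitz. Then Equation~\eqref{e:BSDE} on $[t,T]$, with $X=X^{t,x}$ and $\xi=h(X^{t,x}_T)$, has exactly one solution such that $\cN_{t,T}(Y,Z)\in L^q$ for some $q>1$. It satisfies
\[
|Y_s|\le C\big(1+|X^{t,x}_s|^a\big),\quad s\in[t,T],
\]
with $C$ independent of $(t,x)$.
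\end{corollary}

\begin{proof}
Set $\sigma$, $b$ and $f$ to zero before time $t$, and replace $\eta(s,\cdot)$ by $\eta(s\vee t,\cdot)$. A solution on $[t,T]$ extends to a solution in $\HH_{p,q}$ on $[0,T]$, by the martingale representation of $Y_t$ and \eqref{e:BDG}. So Theorem~\ref{thm:main} with $\Xi_s=h(X_s)$ gives existence and uniqueness. Here $\Lambda_s\lesssim Q_s^a$. Lemmas~\ref{lem:apriori} and~\ref{lem:driver}(i) then give $|Y_s|\lesssim\|Q_s^a\|_{2|s}\lesssim1+|X_s|^a$, and none of these constants depends on $(t,x)$.
\end{proof}

\appendix

\section{Some classical facts}\label{app}

A \emph{control} is a continuous function $w(s,t)\ge0$ of $s\le t$ such that $w(s,u)+w(u,t)\le w(s,t)$ for $s\le u\le t$. Examples are $t-s$, the function $\|y\|^p_{\var p;[s,t]}$ for a continuous path $y$ of finite $p$-variation, and weighted geometric means of two controls \cite[Chapters~1 and~5]{FV}.

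\medskip
\noindent\textbf{(F1) The sewing lemma} (see \cite[Section~2]{FZ}). Let $w$ be a control and $\theta>1$. Let $\Gamma_{s,t}$ be continuous in $(s,t)$, with $|\Gamma_{s,t}-\Gamma_{s,u}-\Gamma_{u,t}|\le w(s,t)^\theta$ for $s\le u\le t$. Then there is a continuous path $I$ such that the sums $\sum_{[u,v]\in\pi}\Gamma_{u,v}$ over partitions of $[s,t]$ converge to $I_t-I_s$ as the mesh tends to $0$. Moreover, $|I_t-I_s-\Gamma_{s,t}|\le C_\theta w(s,t)^\theta$.

\medskip
\noindent\textbf{(F2) Young's estimate} (\cite{Young}, \cite[Theorem~6.8]{FV}). Let $y$ be continuous with finite $\kappa$-variation, and let $B$ be $\gamma$-H\"older, with $\gamma+1/\kappa>1$. Then $\int y\,dB$ exists as a limit of Riemann sums, and
\[
\Big|\int_u^vy\,dB-y_uB_{u,v}\Big|\le C_{\gamma,\kappa}(v-u)^\gamma\|B\|_{\hol\gamma;[u,v]}\|y\|_{\var\kappa;[u,v]}.
\]
Under \ref{P} we have $\gamma>1/2$, so $p\gamma>1$. Summing $p$-th powers over a partition therefore gives
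\begin{equation}\label{e:Young}
\Big\|\int y\,dB\Big\|_{\var p;[s,t]}\le C_{\gamma,\kappa}(t-s)^\gamma\|B\|_{\hol\gamma;[s,t]}\big(\|y\|_{\infty;[s,t]}+\|y\|_{\var\kappa;[s,t]}\big).
\end{equation}

\medskip
\noindent\textbf{(F3) The Burkholder--Davis--Gundy and L\'epingle inequalities} (\cite{Lepingle}, \cite[Chapter~14]{FV}). Let $p>2$ and $q>1$, and let $U=\int_0^\cdot Z\,dW$ with $(\int_0^T|Z_r|^2dr)^{1/2}\in L^q$. Then the $L^q$-norms of $\|U\|_{\var p}$, $(\int_0^T|Z_r|^2dr)^{1/2}$ and $U_T$ are comparable, with constants depending only on $p$, $q$ and the dimensions. For stopping times $S\le S_1\le S_2$, applying this to $\one_B\one_{(S_1,S_2]}Z$ with $B\in\cF_S$ gives
\begin{equation}\label{e:BDG}
\big\|\|U\|_{\var p;[S_1,S_2]}\big\|_{q|S}\lesssim\Big\|\Big(\int_{S_1}^{S_2}|Z_r|^2dr\Big)^{1/2}\Big\|_{q|S}\lesssim\|U_{S_2}-U_{S_1}\|_{q|S}.
\end{equation}

\medskip
\noindent\textbf{(F4) Fernique's estimate} (see \cite[Chapter~13]{FV}). For a Brownian motion $B$, $p>2$ and $t>0$, there is $c>0$ such that $\E\exp(c\|B\|^2_{\var p;[0,t]})<\infty$.

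\medskip
\noindent\textbf{(F5) Lipschitz BSDEs} (\cite{PP}, \cite[Theorem~4.2]{BDHPS}). Let $q>1$, and let $F$ be progressively measurable and uniformly Lipschitz in $(y,z)$. Let $\xi$ be $\cF_T$-measurable, with $|\xi|+\int_0^T|F(r,0,0)|\,dr\in L^q$. Then \eqref{e:general} with $A=0$ has exactly one solution such that $\|Y\|_\infty+(\int_0^T|Z_r|^2dr)^{1/2}\in L^q$.

\end{document}
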